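\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\par\vspace{3mm}\noindent{\bf Remark.}}{\par\vspace{3mm}}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}

\title{Supersingular curves of almost every genus in almost every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\bigskip

\centerline{\sc Introduction}

\bigskip

A smooth projective curve in characteristic $p$ is called supersingular if its
Jacobian is geometrically isogenous to a product of supersingular elliptic
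curves. A well-known question asks whether such a curve exists for every genus
$g$ and every prime $p$. The answer is positive for $p=2$ (see \cite{GV}), for
$g\le 4$ (see \cite{KHS} and the references there) and, according to the recent
preprint \cite{G5}, for $g=5$. For $g\ge 9$ the codimension of the supersingular
locus in $\mathcal A_g$ exceeds $\dim\mathcal M_g$, so a count of dimensions
predicts no such curves at all.

Many examples are provided by the abelian covers of $\PP^1$ branched at three
points, whose Frobenius eigenvalues are Jacobi sums. Let $S_g$ be the set of
primes $p$ for which some tame cover of this kind of genus $g$ in characteristic
$p$ is supersingular. Up to finitely many primes $S_g$ is given by congruence
conditions, so it has a natural density $\de(g)$. Booher and Pries \cite{BP}
computed $\de(g)$ for $5\le g\le 10$ and found it surprisingly large. Schmidt
\cite{Sch} carried the computation up to $g=50$ and proved that
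$\limsup\de(g)>0.9999$. He also showed that Dickson's conjecture on prime values
of linear forms implies $\limsup\de(g)=1$.

In this paper we prove the last equality unconditionally, and we show that it
reflects the behavior of a typical genus: $\de(g)$ tends to $1$ along a set of
integers of density one. More precisely, for almost all $g$ one has
$$\exp(-(\log g)^5)\le 1-\de(g)\le\exp(-(\log g)^{1/40}).$$
We also control the primes of size comparable with $g$. As a consequence, the
question above has a positive answer for all pairs $(p,g)$ with $p,g\le X$,
except for a proportion $O((\log X)^{-c})$ of them. The question for every pair
$(p,g)$ remains open.

In section \ref{curve-sec} we describe the curves that we use. They form one of
the two classes in Aoki's classification \cite{Ao} of supersingular cyclic
quotients of Fermat curves, and we include the short proof that they are
supersingular. A curve of genus $g$ in this class is attached to an odd number
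$e$ such that $e-1$ divides $2g$, and it is supersingular under certain
conditions on $p$ modulo the prime factors of $e$. The genera considered in
\cite{Sch} have the same shape with $e$ prime. For a typical $g$ prime values of
$e$ are too rare, and one has to use numbers $e$ with many prime factors.

In section \ref{div-sec} we show that there are enough of them. The reason is a
narrow numerical inequality. A typical $g$ has about $(\log g)^{\log 2}$
divisors, the average probability that a number $e$ is suitable for $p$ is about
$(\log e)^{-2/3}$, and $\log 2>2/3$. The role of the exponent $\log 2$ is
familiar from the theory of sets of multiples (see \cite{HT}). We combine a
second moment estimate with repeated trials on the large prime factors of $g$, a
scheme which goes back to Maier and Tenenbaum \cite{MT}. The main theorem is
deduced in section \ref{main-sec}.

Finally, in section \ref{extr-sec} we use Prachar's pigeonhole argument
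\cite{Pr}, in the form given to it in \cite{AGP}, to construct special genera
for which $1-\de(g)$ is much smaller than for a typical one. This gives a second
and very short proof that $\limsup\de(g)=1$.

\noindent
{\it Notation}. The letters $p$, $\ell$, $r$ denote primes. We write $\vp$ for
Euler's function, $\tau(n)$ for the number of divisors of $n$, $\omega(n)$ for
the number of its distinct prime factors, and $\pi(P)$ for the number of primes
up to $P$. Throughout, $X$ is a sufficiently large real number,
$$\La=\log X,\qquad L=\log\log X.$$
The constants implied by $O$ and $\ll$, as well as the positive constant $c$,
which may change from line to line, depend at most on the parameters $\kappa$
and $\eta$ introduced below.

\section{Supersingular quotients of Fermat curves}\label{curve-sec}

\subsection{Gauss sums}

Let $\F_Q$ be a finite field of characteristic $p$, and let $\psi$ be the
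composition of the trace to $\F_p$ with a non-trivial character of $\F_p$. For a
non-trivial character $\chi$ of $\F_Q^*$ put
$G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$. We need only the two identities
\begin{equation}\label{gauss}
G(\chi^p)=G(\chi),\qquad G(\chi)G(\chi^{-1})=\chi(-1)Q.
\end{equation}

Let $M$ divide $Q-1$ and let $b>0$ be prime to $M$. According to Weil \cite{W},
the Frobenius eigenvalues of the smooth projective model of $y^M=x(1-x)^b$ over
$\F_Q$ are the numbers
\begin{equation}\label{jacobi}
-\frac{G(\chi)G(\chi^b)}{G(\chi^{1+b})},\qquad \chi^M=1,\quad\chi^{1+b}\ne1.
\end{equation}
A curve over $\F_Q$ is supersingular if and only if all its Frobenius
eigenvalues are products of $\sqrt Q$ with roots of unity.

\subsection{Main lemma}

The following statement is contained in Theorem 1.1 of \cite{Ao}.

\begin{lem}\label{mainlemma}
Let $e>1$ be odd, let $N\ge1$, and let $p$ be a prime not dividing $Ne$. Assume
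that

\noindent
(a) some power of $p$ is congruent to $-1$ modulo $e$;

\noindent
(b) some power $q$ of $p$ satisfies $q\equiv1\pmod N$ and $\gcd(q-1,e)=1$.

\noindent
Choose $b>0$ with $b\equiv-q\pmod{Ne}$. Then the smooth projective curve over
$\F_p$ given by
$$y^{Ne}=x(1-x)^b$$
is a supersingular curve of genus $N(e-1)/2$. Geometrically it is a cyclic cover
of $\PP^1$ branched exactly at $0,1,\infty$.
\end{lem}

\begin{proof}
The cover is totally ramified over $0$ and $1$. By (b) the numbers $N$ and $e$
are coprime, and there are $\gcd(q-1,Ne)=N$ points over $\infty$. Hence the
genus $g$ satisfies $2g-2=Ne-2-N$.

Take $Q\equiv1\pmod{Ne}$, let $\chi$ be as in (\ref{jacobi}), and put
$\lambda=\chi^{1+b}=\chi^{1-q}$. By (\ref{gauss}) the numerator in
(\ref{jacobi}) is $G(\chi)G(\chi^{-1})=\pm Q$. Since $N$ divides $q-1$, the
order of $\lambda$ divides $e$. So (a) and (\ref{gauss}) give
$G(\lambda)=G(\lambda^{-1})$, and $G(\lambda)^2=\lambda(-1)Q=Q$. Thus every
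eigenvalue equals $\pm\sqrt Q$.
\end{proof}

\subsection{Local densities}

Fix $g\ge2$. For an odd prime $\ell$ let $\Omega_\ell$ be the set of
$x\in\F_\ell^*$ such that $-x$ has odd order and $x^{\vp(2g)}\ne1$. For odd
$e>1$ we say that $p$ is {\it adapted} to $e$ if $p\bmod\ell$ lies in
$\Omega_\ell$ for every $\ell\mid e$. The primes adapted to $e$ have density
$$\beta_g(e)=\prod_{\ell\mid e}\frac{|\Omega_\ell|}{\ell-1}.$$

\begin{lem}\label{adapted}
Let $e>1$ be odd and let $e-1$ divide $2g$. If $p\nmid 2g$ is adapted to $e$,
then $p\in S_g$, and the corresponding curve can be defined over $\F_p$.
\end{lem}

\begin{proof}
The kernel of $(\Z/\ell^i\Z)^*\to\F_\ell^*$ has odd order, so $-p$ has odd order
$h$ modulo $e$. Then $p^h\equiv-1\pmod e$. Now apply Lemma \ref{mainlemma} with
$N=2g/(e-1)$ and $q=p^{\vp(2g)}$.
\end{proof}

Write $\ell-1=2^vu$ with $u$ odd, and put $\theta(\ell)=2^{-v}$. As $\vp(2g)$ is
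even, we have $|\Omega_\ell|=u-\gcd(u,\vp(2g))$. Therefore, if $\ell-1$ has an
odd prime factor $r$ which does not divide $\vp(2g)$, then
\begin{equation}\label{local}
\frac{|\Omega_\ell|}{\ell-1}\ge\theta(\ell)\Bigl(1-\frac1r\Bigr).
\end{equation}
The next lemma provides such a factor, and a large one, in all the cases that we
will meet.

\begin{lem}\label{order}
Fix $\eta>0$. All but $O(X/\La)$ integers $g\le X$ have the following property.
If $d\mid 2g$ and $\ell$ is a prime factor of $d+1$ with
$\exp(\La^\eta)<\ell\le d^{1/4}$, then $\ell-1$ has a prime factor $r>\La^{10}$
which does not divide $\vp(2g)$.
\end{lem}

\begin{proof}
Put $R=\La^{10}$ and $n=2g$. A given $d$ divides at most $2X/d$ of the numbers
$n$. We will repeatedly use the bound
\begin{equation}\label{harm}
\sum_{s\le d\le 2X,\ d\equiv d_0\ (s)}\frac1d\ll\frac{\La}{s}.
\end{equation}
In particular, the sum of the reciprocals of the primes up to $2X$ congruent to
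$1$ modulo $r$ is $O(\La/r)$.

First we count the $n$ having a pair $(d,\ell)$ for which all prime factors of
$\ell-1$ are at most $R$. By (\ref{harm}) their number is
$\ll X\La\sum_\ell1/\ell$, the sum being over such primes $\ell>\exp(\La^\eta)$.
Rankin's trick gives
$$\sum_\ell\frac1\ell\ll\exp\Bigl(-\frac{\La^\eta}{\log R}\Bigr)
\prod_{r\le R}\bigl(1-r^{-1+1/\log R}\bigr)^{-1}\ll\La^{-2},$$
since the product is $(\log R)^{O(1)}$.

It remains to count the $n$ having a pair $(d,\ell)$ for which some $r>R$
divides both $\ell-1$ and $\vp(n)$. There are $O(X/R)$ numbers $n$ divisible by
the square of a prime $r>R$. In the other cases $n$ has a prime factor
$\ell'\equiv1\pmod r$. Fix $r$ and $\ell$, and distinguish three possibilities.

If $\ell'\nmid d$, then $d\ell'\mid n$. Summing over $d\equiv-1\pmod\ell$ and
over $\ell'$ we get $O(X\La^2/r\ell)$ numbers $n$.

If $\ell'\mid d$ and $\ell'\le\sqrt d$, then $d$ lies in a fixed class modulo
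$\ell\ell'\le d$. Summing over $d$ and $\ell'$ we get the same bound.

If $d=t\ell'$ with $t<\sqrt d$, then $d\equiv t\pmod{tr}$ and
$d\equiv-1\pmod\ell$. Here $\ell\nmid tr$ and $tr\ell\le\sqrt d\,\ell^2\le d$.
Summing over $d$ by (\ref{harm}) and then over $t$ we again get
$O(X\La^2/r\ell)$.

The sum of these bounds over $\ell\equiv1\pmod r$ and $r>R$ is $O(X\La^3/R)$.
\end{proof}

\begin{rem}
For a typical $g$ Lemma \ref{adapted} gives nothing with $e$ prime. Indeed, by a
theorem of Erd\H os and Wagstaff \cite{EW} the upper density of the integers
divisible by $\ell-1$ for some $\ell>T$ tends to zero as $T\to\infty$. On the
other hand, for fixed $\ell$ the number $\ell-1$ divides $\vp(2g)$ for almost
all $g$, and then $\Omega_\ell$ is empty.
\end{rem}

\section{Shifted divisors}\label{div-sec}

\subsection{Sieve estimates}

We will use the following standard results.

\noindent
(S1) {\it The fundamental lemma} (\cite{IK}, Lemma 6.3). Consider a finite
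family of integers with non-negative weights. Assume that for squarefree $j$ the
total weight of the multiples of $j$ is $Ah(j)+R_j$, where $h$ is multiplicative,
$h(2)=0$ and $0\le h(r)\le1/(r-1)$. There is an absolute constant $s_0$ such that
for $D\ge z^{s_0}$ the total weight of the members with no prime factor $\le z$
is at least
$$\frac A2\prod_{r\le z}(1-h(r))-\sum_{j\le D}|R_j|.$$

\noindent
(S2) {\it The upper bound sieve} (\cite{HR}, Theorem 2.2). Remove $\nu_r\le3$
residue classes modulo each prime $5\le r\le z$ from an interval of length
$U\ge z$. Then $O(U\prod_r(1-\nu_r/r))$ integers remain.

\noindent
(S3) {\it The large sieve}. Let $\mathcal B$ be a finite set of pairwise coprime
integers greater than $1$. Remove $\nu_b<b$ residue classes modulo each
$b\in\mathcal B$ from $[1,P]$. Then at most $2P/H$ integers remain, where
$$H=\sum_I\prod_{b\in I}\frac{\nu_b}{b-\nu_b}$$
and $I$ runs over the subsets of $\mathcal B$ with product at most $\sqrt P$.
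For prime moduli this is Theorem 7.14 of \cite{IK}. The proof applies unchanged
to coprime moduli: one uses the fractions $\sum_{b\in I}a_b/b$ with $0<a_b<b$,
which are $1/P$-spaced modulo $1$.

\noindent
(S4) {\it The Kubilius model} (see \cite{Te}). Let $g$ be uniformly distributed
in $[1,X]$. The joint distribution of the exponents in $g$ of the primes
$r\le X^{1/u}$ is within total variation distance $O(u^{-u}+X^{-1/2})$ of that
of independent variables $v_r$, where $v_r=i$ with probability $(1-1/r)r^{-i}$.

\subsection{Choice of parameters}

Fix $\kappa$ with $0<\kappa<\log2-2/3$, and then $\eta>0$ with
$4\eta<\log2-2/3-\kappa$. In particular $\eta<1/100$. Put
$\sigma=\min(1/10,1/(3s_0))$ and
$$y=\exp(\La^\eta),\qquad w=\exp(\La^{1-3\eta}).$$
Let $\ZZ$ be the set of numbers $Z$ such that
$$\log Z=(19/\sigma)^i\La^{1-2\eta}\le\La^{1-\eta}$$
for some integer $i\ge0$. Then $|\ZZ|\asymp L$. For $Z\in\ZZ$ we always write
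$z=Z^\sigma$. The intervals $(z,Z^{19}]$ are disjoint from each other and from
$(y,w]$.

We work with the independent variables $v_r$ of (S4), and we put
$$m=\prod_{y<r\le w,\ v_r>0}r,\qquad \rho_Z=\prod_{z<r\le Z^{19}}r^{v_r}.$$
These random integers are independent. If $\rho\le Z^{19}$ has no prime factor
$\le z$, then
\begin{equation}\label{prob}
\operatorname{Prob}(\rho_Z=\rho)=\frac1\rho\prod_{z<r\le Z^{19}}
\Bigl(1-\frac1r\Bigr)\asymp\frac1\rho.
\end{equation}
Our numbers $e$ will have the form $2a\rho_Z+1$ with $a\mid m$.

Let $\QQ_Z$ be the set of primes $\ell\equiv3\pmod4$ in $(Z,Z^2]$. Let $\EE_Z$
be the set of products
$$e=k\ell_1\cdots\ell_9,$$
where $\ell_i\in\QQ_Z$, while $k\le Z$ is squarefree, $k\equiv1\pmod4$, and all
prime factors of $k$ lie in $(y,z]$. For such $e$ put
$$F_Z(e)=\theta(k):=\prod_{\ell\mid k}\theta(\ell),$$
and put $F_Z(e)=0$ for $e\notin\EE_Z$. Note that $Z^9<e\le Z^{19}$ for
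$e\in\EE_Z$. We take nine large primes so that every prime factor $\ell$ of $e$
satisfies $\ell^4\le e-1$, as required in Lemma \ref{order}.

The average size of $F_Z$ will turn out to be
$$V_Z=\frac1{\log z}\exp\Bigl(\sum_{y<\ell\le z}\frac{\theta(\ell)}\ell\Bigr).$$
For each $v\ge1$ the primes with $\theta(\ell)=2^{-v}$ form a residue class of
density $2^{-v}$, and $\sum_{v\ge1}4^{-v}=1/3$. By Mertens' theorem for
progressions the sum in the exponent is therefore at least
$(1/3-o(1))(1-3\eta)L$. Since $\log z\le\La^{1-\eta}$, we get
\begin{equation}\label{V}
V_Z\ge\La^{-2/3-o(1)}.
\end{equation}

\subsection{Small prime factors}

Put $W_Z=\sum_{\ell\in\QQ_Z}1/\ell$, so that $W_Z=\frac12\log2+o(1)$. For odd
$n$ let
$$\Delta_Z(n)=\max_{\gcd(t,n)=1}\Bigl|\sum_{\ell\in\QQ_Z,\ \ell\equiv t\ (n)}
\frac1\ell-\frac{W_Z}{\vp(n)}\Bigr|.$$
By the Bombieri--Vinogradov theorem (\cite{IK}, Theorem 17.1) and partial
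summation, the sum of $\Delta_Z(n)$ over odd $n\le Z^{2/5}$ is smaller than any
fixed negative power of $\log Z$. The trivial bound
$\Delta_Z(n)\ll(\log Z)/\vp(n)$ and Cauchy's inequality then give
\begin{equation}\label{BV}
\sum_{n\le Z^{2/5},\ n\text{ odd}}\tau(n)\Delta_Z(n)\ll\La^{-4}.
\end{equation}

\begin{lem}\label{regular}
There is an absolute constant $C_0$ such that with probability $1-O(\La^{-c})$
the number $m$ has the following properties:

\noindent
(i) $(1-5\eta)L\le\omega(m)\le2L$;

\noindent
(ii) the sum of $|a-a'|/\vp(|a-a'|)$ over the pairs of distinct divisors $a,a'$
of $m$ is at most $C_0\tau(m)^2$;

\noindent
(iii) for all $Z\in\ZZ$ and all $a\mid m$ one has
$$\sum_{j\le Z^{1/3},\ j\text{ odd}}\Delta_Z(aj)\le\frac1{a\La^2}.$$
\end{lem}

\begin{proof}
(i) The variable $\omega(m)$ is a sum of independent Bernoulli variables, and
its mean is $\sum_{y<r\le w}1/r=(1-4\eta)L+o(1)$. So the claim follows from
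Chernoff's inequality. Observe that (i) implies
\begin{equation}\label{msmall}
m\le w^{2L}\le Z^{1/15}\quad\text{for all }Z\in\ZZ.
\end{equation}

\noindent
(ii) For $1\le n\le X$ we have
\begin{equation}\label{phi}
\frac n{\vp(n)}\ll\sum_{j\mid n,\ j\le\La^3}\frac1j
\end{equation}
with an absolute constant. Indeed, $n$ has at most $\La$ prime factors greater
than $\La$, so the left side is $O(\Pi)$, where
$\Pi=\prod_{r\mid n,\ r\le\La}(1+1/r)$. In the expansion of $\Pi$ as a sum of
terms $1/j$, those with $j>\La^3$ contribute at most
$\Pi\cdot(3L)^{-1}\sum_{r\le\La}(\log r)/r\le\Pi/2$.

Let $j\le\La^3$, so that $j$ is prime to $m$. The proportion of the pairs of
divisors of $m$ which are congruent modulo $j$ equals
$\vp(j)^{-1}\sum_{\chi\bmod j}D(\chi)$, where
$$D(\chi)=\Bigl|\frac1{\tau(m)}\sum_{a\mid m}\chi(a)\Bigr|^2=
\prod_{r\mid m}\frac{1+\operatorname{Re}\chi(r)}2.$$
If $\chi$ is not principal, then $\sum_{y<r\le w}\chi(r)/r=O(1)$ by the
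Siegel--Walfisz theorem, since $j\le(\log y)^{3/\eta}$. Hence
$$\E\,D(\chi)=\prod_{y<r\le w}\Bigl(1-\frac{1-\operatorname{Re}\chi(r)}{2r}\Bigr)
\ll\La^{-1/2+2\eta}.$$
It follows that the non-negative variable
$$Y=\sum_{j\le\La^3}\frac1{j\vp(j)}\sum_{\chi\bmod j,\ \chi\ne\chi_0}D(\chi)$$
has mean $O(\La^{-1/3})$. So $Y\le1$ with probability $1-O(\La^{-1/3})$. If (i)
holds, then by (\ref{phi}) the sum in (ii) is at most an absolute constant times
$\tau(m)^2(Y+\sum_j1/(j\vp(j)))$, and the last series converges.

\noindent
(iii) A given $a$ divides $m$ with probability at most $1/a$. By (\ref{msmall})
and (\ref{BV}), the probability that (i) holds and (iii) fails is at most
$$\sum_{Z\in\ZZ}\ \sum_{a\le Z^{1/15}}\frac1a\cdot a\La^2
\sum_{j\le Z^{1/3}}\Delta_Z(aj)\ll|\ZZ|\La^{-2},$$
where $a$ and $j$ are odd.
\end{proof}

We call $m$ {\it regular} if it has these three properties. For regular $m$ we
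have $\La^{(1-5\eta)\log2}\le\tau(m)\le\La^2$. Since $5\log2<7/2$, the bound
(\ref{V}) and the choice of $\eta$ give
\begin{equation}\label{KV}
\tau(m)V_Z\ge\La^{\kappa+\eta/2}.
\end{equation}

\subsection{Computation of moments}

In the next two lemmas we fix a regular $m$ and $Z\in\ZZ$. We omit the index $Z$
and take expectations with respect to $\rho=\rho_Z$. By (\ref{msmall}), if
$a\mid m$ and $F(2a\rho+1)\ne0$, then $Z^8\le\rho\le Z^{19}$.

\begin{lem}\label{first}
For every $a\mid m$ one has $\E\,F(2a\rho+1)\gg V$.
\end{lem}

\begin{proof}
Fix $k$ as in the definition of $\EE$ and prime to $m$. Fix also
$\ell_1,\ldots,\ell_8\in\QQ$, and put $b=k\ell_1\cdots\ell_8$. Then
$b\equiv1\pmod4$ and $b$ is prime to $a$. Consider the integers
$$\frac{b\ell-1}{2a},\qquad\ell\in\QQ,\quad b\ell\equiv1\pmod a,$$
with weights $1/\ell$. They are odd and prime to $b$. If $j$ is squarefree and
prime to $2b$, then the total weight of the multiples of $j$ differs from
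$W/\vp(aj)$ by at most $\Delta(aj)$. So (S1) applies with $A=W/\vp(a)$,
$D=Z^{1/3}$ and
$$h(r)=\begin{cases}0,&r\mid2b,\\ 1/r,&r\mid a,\\
1/(r-1)&\text{otherwise.}\end{cases}$$
The main term is $\gg1/(a\log z)$, and the error term is at most $1/(a\La^2)$ by
Lemma \ref{regular},(iii). Hence the members with no prime factor $\le z$ have
total weight $\gg1/(a\log z)$.

By (\ref{prob}), each such member is the value of $\rho$ with probability
$\gg a/(b\ell)$, and for this value $F(2a\rho+1)=F(b\ell)=\theta(k)$. A given
element of $\EE$ arises from at most $9!$ choices of
$(k,\ell_1,\ldots,\ell_8,\ell)$. Summing over $\ell_1,\ldots,\ell_8$ we obtain
$$\E\,F(2a\rho+1)\gg\frac1{\log z}\sum_k\frac{\theta(k)}k.$$

Without the conditions $k\equiv1\pmod4$ and $k\le Z$ the last sum would be
$$\Pi=\prod_{y<\ell\le z,\ \ell\nmid m}\Bigl(1+\frac{\theta(\ell)}\ell\Bigr).$$
The same product twisted by the non-trivial character modulo $4$ is positive, so
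the terms with $k\equiv1\pmod4$ contribute at least $\Pi/2$. The terms with
$k>Z$ contribute at most
$$\frac\Pi{\log Z}\sum_{\ell\le z}\frac{\log\ell}\ell\le\frac\Pi4.$$
Finally, $\Pi\gg V\log z$ because $\sum_{\ell\mid m}1/\ell\le2L/y$.
\end{proof}

\begin{lem}\label{second}
For every $a\mid m$ one has $\E\,F(2a\rho+1)^2\ll V$. For distinct divisors
$a,a'$ of $m$ one has
$$\E\,F(2a\rho+1)F(2a'\rho+1)\ll V^2\frac{|a-a'|}{\vp(|a-a'|)}.$$
\end{lem}

\begin{proof}
Put $t_r=\theta(r)$ for $y<r\le z$ and $t_r=0$ for $r\le y$. Then
$$\exp\Bigl(-\sum_{r\le z}\frac{1-t_r}r\Bigr)\asymp V.$$
We sift the integers $n\in[U,2U)$, where $U\ge Z^8$, by a random system of
residue classes. For every prime $5\le r\le z$ not dividing $m$ we remove the
class $0$. We remove the root of $2an+1$ modulo $r$ with probability $1-t_r$,
and we do the same with the root of $2a'n+1$, all these choices being
independent. An integer $n$ with no prime factor $\le z$ survives with
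probability at least $F(2an+1)F(2a'n+1)$.

The mean number of classes removed modulo $r$ is $3-2t_r$ if $r\nmid a-a'$, and
it is at least $2-2t_r$ otherwise. Apply (S2) and average over the choices. By
independence the mean number of survivors is
$$\ll U\exp\Bigl(-\sum_{r\le z}\frac{3-2t_r}r+\sum_{r\mid a-a'}\frac1r\Bigr)
\ll\frac{UV^2}{\log z}\cdot\frac{|a-a'|}{\vp(|a-a'|)}.$$
Here we used that the omitted primes $r\mid6m$ have a bounded sum of
reciprocals. Now the second assertion follows from (\ref{prob}), since
$[Z^8,Z^{19}]$ is covered by $O(\log z)$ intervals $[U,2U)$. The same argument
with one linear form gives $\E\,F(2a\rho+1)\ll V$. This implies the first
assertion because $0\le F\le1$.
\end{proof}

\begin{prop}\label{family}
For all but $O(X\La^{-c})$ integers $g\le X$ there exist pairwise coprime
integers $e_1,\ldots,e_s$, where $s\le\La^2$, with the following properties. For
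every $i$ one has $1<e_i\le\exp(19\La^{1-\eta})$, the number $e_i-1$ divides
$2g$, and all prime factors of $e_i$ exceed $y$. Moreover,
$$\sum_{i=1}^s\beta_g(e_i)\ge\La^\kappa.$$
\end{prop}

\begin{proof}
Fix a regular $m$, and for $Z\in\ZZ$ put
$$T_Z=\sum_{a\mid m}F_Z(2a\rho_Z+1).$$
Lemma \ref{first} gives $\E\,T_Z\gg\tau(m)V_Z$. Lemma \ref{second}, Lemma
\ref{regular},(ii) and (\ref{KV}) give
$$\E\,T_Z^2\ll\tau(m)V_Z+\tau(m)^2V_Z^2\ll\tau(m)^2V_Z^2.$$
By the Paley--Zygmund inequality we have $T_Z\ge\frac12\E\,T_Z$ with probability
at least $2c_0$, where $c_0>0$ does not depend on $X$, $m$ or $Z$. By (\ref{KV})
this event implies $T_Z\ge2^{10}\La^\kappa$.

Suppose that $a\ne a'$ and that $2a\rho_Z+1$ and $2a'\rho_Z+1$ lie in $\EE_Z$
and have a common prime factor $\ell$. Then $\ell>y$ and $\ell\mid a-a'$. For
given $a,a'$ there are at most $\La$ such primes, and they are smaller than $Z$.
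Each of them confines $\rho_Z\in[Z^8,Z^{19}]$ to one class modulo $\ell$, which
has probability $O(\La/y)$ by (\ref{prob}). So the total probability of such a
coincidence is $O(\La^6/y)=o(1)$.

Call $Z$ {\it successful} if $T_Z\ge2^{10}\La^\kappa$ and those numbers
$2a\rho_Z+1$ with $a\mid m$ which lie in $\EE_Z$ are pairwise coprime. For fixed
regular $m$ each $Z$ is successful with probability at least $c_0$, and these
events are independent. Since $(1-c_0)^{|\ZZ|}\ll\La^{-c}$, Lemma \ref{regular}
shows that with probability $1-O(\La^{-c})$ the number $m$ is regular and some
$Z$ is successful.

This event involves only the primes up to $X^{1/u}$ with $u=\La^\eta/19$. By
(S4) it holds for all but $O(X\La^{-c})$ integers $g\le X$, where $v_r$ now
denotes the exponent of $r$ in $g$. We may also assume that $g$ has the property
of Lemma \ref{order}. Choose a successful $Z$, and let $e_1,\ldots,e_s$ be the
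numbers $2a\rho_Z+1$ lying in $\EE_Z$. As $a$ and $\rho_Z$ are coprime divisors
of $g$, each $e_i-1$ divides $2g$. Also $s\le\tau(m)\le\La^2$ and
$e_i\le Z^{19}$.

The number $e_i$ has at most $\La$ prime factors, and each of them satisfies
$y<\ell\le Z^2\le(e_i-1)^{1/4}$. So Lemma \ref{order} and (\ref{local}) give
$$\beta_g(e_i)\ge(1-\La^{-10})^\La\prod_{\ell\mid e_i}\theta(\ell)
\ge2^{-10}F_Z(e_i).$$
Hence $\sum_i\beta_g(e_i)\ge2^{-10}T_Z\ge\La^\kappa$.
\end{proof}

\section{Density of supersingular primes}\label{main-sec}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $0<\kappa<\log2-2/3=0.0264\ldots$ There exist $c,C>0$ such that all but
$O(X(\log X)^{-c})$ integers $g\le X$ have the following properties:

\noindent
(i) $1-\de(g)\le\exp(-(\log g)^\kappa)$;

\noindent
(ii) for every $P\ge g$ there is a supersingular curve of genus $g$ over $\F_p$
for all primes $p\le P$, with at most $C\pi(P)(\log g)^{-\kappa}$ exceptions.
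\end{thm}

\begin{proof}
We may assume that $g\ge\sqrt X$ and that $g$ admits numbers $e_1,\ldots,e_s$ as
in Proposition \ref{family}. By Lemma \ref{adapted} it is enough to estimate the
number of primes which are not adapted to any $e_i$.

\noindent
(i) Since the $e_i$ are pairwise coprime, Dirichlet's theorem shows that these
primes have density
$$\prod_i(1-\beta_g(e_i))\le\exp(-\La^\kappa).$$

\noindent
(ii) Let $b_i$ be the product of the distinct primes dividing $e_i$, and let
$B=\prod_ib_i$. The number $B$ has at most $\La^3$ prime factors, all greater
than $y$, so $\vp(B)/B\ge1/2$. Also $b_i\le P^{1/4}$ because $P\ge\sqrt X$.

We apply (S3) to the set consisting of the $b_i$ and of the primes
$r\le P^{1/4}$ not dividing $B$. Modulo $b_i$ we remove the
$\beta_g(e_i)\vp(b_i)$ classes of primes adapted to $e_i$. Modulo $r$ we remove
the class $0$. Keeping only the subsets $I$ which contain exactly one $b_i$, we
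find
$$H\ge\sum_i\frac{\beta_g(e_i)}2\sum_{\substack{j\le P^{1/4}\\ \gcd(j,B)=1}}
\frac{\mu(j)^2}{\vp(j)}\ge\frac{\La^\kappa}2\cdot\frac{\vp(B)}B\log P^{1/4}
\ge\frac{\La^\kappa\log P}{16}.$$
Every exceptional prime $p\le P$ either survives this sieve, or is at most
$P^{1/4}$, or divides $2g$. Hence there are $O(P/(\La^\kappa\log P))$ of them.
\end{proof}

\begin{cor}
The density $\de(g)$ tends to $1$ as $g\to\infty$ along a set of integers of
natural density one. In particular, $\limsup\de(g)=1$.
\end{cor}

\begin{cor}
There is $c>0$ such that a supersingular curve of genus $g$ over $\F_p$ exists
for all but $O(X\pi(X)(\log X)^{-c})$ of the pairs $(p,g)$ with $p\le X$ and
$g\le X$.
\end{cor}

These follow from part (i) and from part (ii) with $P=X$, respectively.

\subsection{Primes outside $S_g$}

The estimate of Theorem \ref{main},(i) is sharp up to the value of the exponent
$\kappa$.

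\begin{prop}\label{lower}
For all but $O(X(\log X)^{-1/2})$ integers $g\le X$ one has
$$1-\de(g)\ge\exp(-(\log g)^5).$$
\end{prop}

\begin{proof}
Consider a tame abelian cover of $\PP^1$ of genus $g\ge2$ and degree $M$,
branched at three points. Its Galois group is $\Z^2/\Gamma$ for a lattice
$\Gamma$, and the inertia groups are generated by $(1,0)$, $(0,1)$ and
$(-1,-1)$. Their indices $n_0,n_1,n_\infty$ are the greatest common divisors of
the values on $\Gamma$ of the linear forms $x_2$, $x_1$ and $x_1-x_2$. Let $d$
be the largest integer with $\Gamma\subset d\Z^2$. Then any two of the indices
have greatest common divisor $d$. Thus $n_i=da_i$, where the $a_i$ are pairwise
coprime and divide the index $M/d^2$ of $d^{-1}\Gamma$. Together with the
Riemann--Hurwitz formula this gives
$$M=d^2a_0a_1a_\infty t,\qquad 2g-2=M-d(a_0+a_1+a_\infty)$$
for some integer $t$. For $g\le X$ we have $M\le84X$ by the Hurwitz bound, so
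there are $O(X\La^3)$ possible tuples $(d,a_0,a_1,a_\infty,t)$. Hence for all
but $O(X\La^{-1/2})$ integers $g\le X$ at most $\La^{7/2}$ values of $M$ occur.
If in addition $g\ge\sqrt X$, then the product $M_g$ of these values is at most
$\exp((\log g)^5)$.

Our cover is a quotient of the Fermat curve of degree $M$. If
$p\equiv1\pmod M$, then the Frobenius eigenvalues of this Fermat curve over
$\F_p$ are Jacobi sums up to sign, so they lie in $\Q(\zeta_M)$. As $p$ is
unramified in this field, none of them is a product of $\sqrt p$ with a root of
unity. So no prime $p\equiv1\pmod{M_g}$ belongs to $S_g$, and
$1-\de(g)\ge1/M_g$.
\end{proof}

\subsection{Examples}

Here are some small cases of Lemma \ref{mainlemma}. The first two agree with the
computations of \cite{BP}.

\noindent
1. Let $N=5$, $e=3$. The conditions (a) and (b) hold exactly for
$p\equiv11\pmod{15}$. We get the curve $y^{15}=x(1-x)^4$ of genus $5$.

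\noindent
2. Let $N=3$, $e=5$. For $p\equiv\pm2\pmod5$, $p\ne3$, one can take $q=p^2$. We
get the curve $y^{15}=x(1-x)^{11}$ of genus $6$.

\noindent
3. Let $N=3$, $e=77$. Assume that $p\ne3$ and that modulo each of $7$ and $11$
the prime $p$ is a quadratic non-residue different from $-1$. Taking $q=p^2$ we
get a supersingular curve of genus $114$ for a set of primes of density $2/15$.

\section{Genera with many shifted prime divisors}\label{extr-sec}

\subsection{Prachar's argument}

We use the case $B=1/3$ of Theorem 3.1 of \cite{AGP}, which says the following.
There is $c_1>0$ with this property. Let $x$ be large, and let $M$ be a
squarefree integer with no prime factor greater than $x^{1/3}$ and with
$\sum_{r\mid M}1/r\le1/48$. Then for some positive integer $k\le x^{2/3}$
\begin{equation}\label{agp}
\#\{d\mid M:\ dk+1\text{ is prime}\}\ge\frac{c_1}{\log x}\,
\#\{d\mid M:\ d\le x^{1/3}\}.
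\end{equation}

\subsection{Application to supersingular primes}

\begin{thm}\label{extreme}
There are infinitely many $g$ such that
$$1-\de(g)\le\exp\bigl(-g^{1/(5\log\log g)}\bigr).$$
\end{thm}

\begin{proof}
Let $T$ be large and let $M$ be the product of the primes in $(T,2T]$. No prime
factor $r$ of $M$ divides $\vp(M)$, since a prime congruent to $1$ modulo $r$ is
at least $2r+1$. Apply (\ref{agp}) with $x=M^3$. We get $k\le M^2$ such that the
number $s$ of divisors $d>1$ of $M$ with $dk+1$ prime satisfies
$$s\gg\frac{2^{\omega(M)}}{\log M}=
\exp\Bigl((\log2+o(1))\frac{\log M}{\log\log M}\Bigr).$$
As $M$ is odd and $s>0$, the number $k$ is even. Put $g=kM/2$, so that
$M\le g\le M^3$.

Let $\ell=dk+1$ be one of these $s$ primes, and choose a prime factor $r$ of
$d$. Suppose that $p\nmid M\ell$ and that the order of $p$ modulo $\ell$ is
divisible by $2r$. Then $-1$ is a power of $p$ modulo $\ell$, while
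$q=p^{\vp(M)}$ is congruent to $1$ modulo $M$ but not modulo $\ell$. Lemma
\ref{mainlemma} with $e=\ell$ and $N=M/d$ shows that $p\in S_g$.

The group $\F_\ell^*$ is cyclic of order divisible by $2r$, so the proportion of
its elements of order divisible by $2r$ is at least $\frac12(1-1/r)\ge\frac13$.
The conditions for different $\ell$ are independent. Hence
$1-\de(g)\le(2/3)^s$. Since $(\log2)/3>1/5$, this gives the required bound for
all large $T$.
\end{proof}

\end{document}
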